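\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{fact}{Fact}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\cl}{\mathrm{cl}}
\newcommand*{\join}{\vee}
\newcommand*{\meet}{\wedge}
\newcommand*{\one}{\mathbf{1}}

\title{An elementary algorithm for weighted fractional matroid matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fractional matchings of a finite set of lines in a matroid of rank $n$ form a polytope, described by nonnegativity and one inequality per flat. Gijswijt and Pap (\textit{J. Combin. Theory Ser. B} 103 (2013), 509--520) proved that any rational weight function can be maximized over this polytope in polynomial time. Their method calls the unweighted algorithm of Chang, Llewellyn and Vande Vate $O(n^3)$ times.

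We give a short proof of this theorem that needs no algorithm for the unweighted problem. Our method also takes $O(n^3)$ iterations. Each consists of a first-fit procedure and a linear program involving at most $n$ flats.
\end{abstract}

\section{Introduction}
In the matroid matching problem, one selects as many as possible from a list of pairs of matroid elements, subject to their union being independent. Lov\'asz \cite{Lovasz} solved the problem for linearly represented matroids, but for matroids given by an oracle it takes exponential time \cite{JensenKorte,Lovasz}.

The fractional relaxation proposed by Vande Vate \cite{VandeVate} is tractable for all matroids. Chang, Llewellyn and Vande Vate \cite{CLV1,CLV2} gave a polynomial time algorithm for its unweighted version, which also returns a canonical dual solution, the dominant cover. Gijswijt and Pap \cite{GP} solved the weighted version by a primal-dual method. It applies the unweighted algorithm to direct sums of minors of the matroid, and its analysis compares the dominant covers of successive matroids by means of a potential function. The method was generalized by Fujishige et al.\ \cite{Diamonds}.

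Other approaches need a linear representation. Oki and Soma \cite{OkiSoma} expressed the unweighted problem as a noncommutative rank. Hirai et al.\ \cite{HIOS} did the same for the weighted problem with degrees of Dieudonn\'e determinants, and obtained a variant of the algorithm in \cite{GP}. Such degrees can also be computed by cost scaling \cite{HiraiIkeda}. Both methods again call an unweighted algorithm. Recently, Hirai \cite{Hirai} found a simpler unweighted algorithm for the linear case, a subgradient method on a Euclidean building.

In this paper we prove the theorem of Gijswijt and Pap, for general matroids, from the matroid axioms and linear programming alone. We replace the rank $r(F)$ of a flat by $t\,r(F)+r(F)(n-r(F))$, where $n$ is the rank of the matroid, and let $t$ grow from $0$ to $\infty$. The concave term forces the tight flats of every feasible point to form a chain. As a consequence, the optimum has to change direction only at $O(n^3)$ values of $t$, which are known in advance, and its last direction solves the original problem. The points visited have small denominators, and this allows us to find their tight flats by first-fit. Augmenting paths, minors and dominant covers are not used, and the polynomial solvability of the unweighted problem comes out as a special case. The gain is in the proof: we claim no improvement in running time, and our bound is a polynomial of high degree.

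Several ingredients have precedents. The Fact and Lemma \ref{linear}(ii) below are known (see \cite{GP}), and we include their short proofs. Squared ranks are a standard potential for uncrossing, and they also enter the measure of progress in \cite{GP}; here they are put into the constraints. Following a parametric optimum goes back to Gass and Saaty \cite{GassSaaty}, and Black \cite{Black} uses integrality to bound such paths. For vector spaces, the insertion of a line in Section \ref{RunningTime} is essentially a subgradient step of \cite{Hirai}, and the procedure is in the spirit of greedy tree packing \cite{Thorup}. We analyze it by a counting argument that is valid in every matroid.

\section{Preliminaries}
Throughout, $M$ is a loopless matroid on a possibly infinite set $E$, with rank function $r$, closure operator $\cl$ and finite rank $n:=r(E)$. For flats $S,T$ we write $S\meet T:=S\cap T$ and $S\join T:=\cl(S\cup T)$. We are given a set $L$ of $m\geq 1$ \emph{lines}, that is, subsets of $E$ of rank $1$ or $2$. The \emph{degree vector} $a(F)\in\{0,1,2\}^L$ of a flat $F$ has $a(F)_l=0$ if $F$ misses $l$, $a(F)_l=2$ if $F$ contains $l$, and $a(F)_l=1$ in the remaining case. Note that $a(F)$ is monotone in $F$.

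\begin{fact}
Any two flats $S,T$ satisfy $a(S)+a(T)\leq a(S\meet T)+a(S\join T)$.
\end{fact}
\begin{proof}
Fix $l\in L$. If $l\cap S\subseteq l\cap T$, then $a(S)_l=a(S\meet T)_l$ and $a(T)_l\leq a(S\join T)_l$. The reverse inclusion is symmetric. Otherwise $l$ has an element in $S\setminus T$ and one in $T\setminus S$. These are not parallel, so they span $l$. Then $a(S)_l=a(T)_l=1$ and $a(S\join T)_l=2$.
\end{proof}

The polytope $P\subseteq\R^L$ of \emph{fractional matchings} is defined by the constraints
\begin{equation}\label{P}
x_l\geq 0\quad(l\in L),\qquad a(F)\cdot x\leq r(F)\quad(F\text{ a nonempty flat}).
\end{equation}
Only finitely many of these inequalities are distinct. The \emph{size} of $x$ is $|x|:=\sum_l x_l$. The constraint for $E$ reads $2|x|\leq n$, and $x\in P$ is \emph{perfect} if it holds with equality. For $w\in\Q^L$, the dual of $\max\{w\cdot x\mid x\in P\}$ is
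\begin{equation}\label{dual}
\min\Big\{\sum_F y_F\,r(F)\ \Big|\ y\geq 0,\ \sum_F y_F\,a(F)\geq w\Big\},
\end{equation}
where $y$ has finite support. If only perfect fractional matchings are admitted, then $y_E$ may be negative.

A \emph{basis} is a set of $m$ constraints with linearly independent left-hand sides. We denote the unit vectors of $\R^L$ by $\chi_l$.

\begin{lemma}\label{linear}
Let $\emptyset=F_0\subset F_1\subset\cdots\subset F_k$ be flats and let $Z\subseteq L$. Suppose that the matrix $A$ with rows $a(F_1),\ldots,a(F_k)$ and $\chi_l$ $(l\in Z)$ has rank $m$.
\begin{itemize}
\item[\rm(i)] If $A$ has $m+1$ rows, then they satisfy a nontrivial relation
\begin{equation}\label{relation}
\sum_{i=1}^k u_i\big(a(F_i)-a(F_{i-1})\big)=\sum_{l\in Z}c_l\chi_l
\end{equation}
with all $u_i\in\{0,\pm1\}$ and all $c_l\in\{0,\pm1,\pm2\}$.
\item[\rm(ii)] If $A$ has $m$ rows, then $A^{-1}$ is half-integer.
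\end{itemize}
\end{lemma}
\begin{proof}
(i) The rows are dependent, so for some real $u\neq 0$ the left-hand side of (\ref{relation}) vanishes outside $Z$. For each line $l$, the numbers $a(F_i)_l-a(F_{i-1})_l$ are nonnegative integers with sum at most $2$. Hence each coordinate of the left-hand side has the form $0$, $u_i$ or $u_i+u_j$, possibly with $i=j$. If such an expression is zero, it stays zero when every $u_i$ is replaced by its sign. This replacement gives the required relation.

(ii) For $l\notin Z$, apply (i) with $Z\cup\{l\}$ in place of $Z$. The rows of $A$ are independent, so $c_l\neq 0$. Thus every unit vector is a half-integer combination of the rows of $A$.
\end{proof}

\subsection*{Oracles and statement of the result}
We use the model of \cite{GP}. The matroid is given by its rank $n$ and a rank oracle, and flats are represented by bases. A second oracle returns a base of $l$ and a base of $l\cap F$, for a line $l\in L$ and a flat $F$. In particular it determines $a(F)_l$. Our aim is to prove the following.

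\begin{theorem}[Gijswijt and Pap]\label{main}
For any $w\in\Q^L$, a maximum weight fractional matching and an optimal dual solution can be found in polynomial time, in $O(n^3)$ iterations. The same holds for perfect fractional matchings, if one exists.
\end{theorem}

The only algorithmic result we quote is that an explicitly given linear program with an optimal vertex can be solved in polynomial time, yielding such a vertex and a basic optimal dual solution. By Tardos \cite{Tardos}, the number of arithmetic operations can be bounded by a polynomial in the size of the constraint matrix alone. With that choice our algorithm is strongly polynomial.

\section{A perturbation of the rank function}
For $t\geq 0$ put
\begin{equation}
g_t(k):=tk+k(n-k),
\end{equation}
and let $Q_t$ be the polytope obtained from (\ref{P}) by replacing each right-hand side $r(F)$ by $g_t(r(F))$. Every line and every nonempty flat now names a constraint of $P$ and a constraint of $Q_t$. For the empty flat, the inequality holds trivially in both. A constraint is \emph{tight} at a point if its slack there is zero.

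\begin{lemma}\label{chain}
The flats that are tight at a point $x$ of $Q_t$ form a chain.
\end{lemma}
\begin{proof}
Suppose that $S$ and $T$ are tight and incomparable. Let $i,j,k,v$ be the ranks of $S\meet T$, $S$, $T$, $S\join T$, in this order. Then $i+j<k+v$, and $j-i\geq v-k>0$ by submodularity. Using the Fact,
\begin{align*}
(j-i)(t+n-i-j)=g_t(j)-g_t(i)&\leq\big(a(S)-a(S\meet T)\big)\cdot x\\
&\leq\big(a(S\join T)-a(T)\big)\cdot x\\
&\leq g_t(v)-g_t(k)=(v-k)(t+n-k-v).
\end{align*}
The two inner products are nonnegative, so $t+n-i-j>t+n-k-v\geq 0$. But then the first expression is strictly larger than the last.
\end{proof}

For $x\in Q_t$, let $R(x,t)$ be the polyhedron defined by those constraints of $P$ whose counterparts in $Q_t$ are tight at $x$:
\begin{equation}
R(x,t):=\left\{d\in\R^L\ \middle|\
\begin{array}{ll}
d_l\geq 0&\text{whenever }x_l=0,\\
a(F)\cdot d\leq r(F)&\text{whenever }a(F)\cdot x=g_t(r(F))
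\end{array}\right\}.
\end{equation}
It contains $P$, and by Lemma \ref{chain} its description involves at most $n$ nonempty flats.

Call a number \emph{critical} if it equals $p/q$ for integers $0\leq p\leq n^2/2$ and $1\leq q\leq n$. There are at most $n^3/2+1$ critical numbers.

\begin{lemma}\label{step}
Let $x\in Q_t$ and let $d$ be a vertex of $R(x,t)$. If $t'>t$ and no critical number lies strictly between $t$ and $t'$, then $x+(t'-t)d\in Q_{t'}$.
\end{lemma}
\begin{proof}
Put $x(\tau):=x+(\tau-t)d$. For every constraint, the slack of $x(\tau)$ in $Q_\tau$ is the following affine function of $\tau$:
\begin{equation}\label{slack}
(\text{slack of $x$ in $Q_t$})+(\tau-t)\cdot(\text{slack of $d$ in $P$}).
\end{equation}
As $d$ is a vertex of $R(x,t)$, there is a basis whose slack functions are identically zero.

Suppose that $x(t')\notin Q_{t'}$, and let $\theta\in[t,t')$ be maximal with $x(\theta)\in Q_\theta$. Some constraint, which we call \emph{blocking}, has a strictly decreasing slack function that vanishes at $\theta$. It is violated by $d$, so it is not a constraint of $R(x,t)$. Hence its slack at $t$ is positive, and $\theta>t$.

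The basis and the blocking constraint are tight at $x(\theta)$. By Lemma \ref{chain}, the flats among these $m+1$ constraints form a chain $F_1\subset\cdots\subset F_k$, so Lemma \ref{linear}(i) gives a relation (\ref{relation}) between their left-hand sides. The blocking constraint has a nonzero coefficient in it, since the other $m$ are independent. Taking the inner product of (\ref{relation}) with $x(\tau)$, we see that
\[
\sum_{i=1}^k u_i\big(g_\tau(r(F_i))-g_\tau(r(F_{i-1}))\big)=:q\tau-p
\]
is a nonzero multiple of the slack function of the blocking constraint. So $q\neq 0$ and $\theta=|p|/|q|$.

Since $u_i\in\{0,\pm1\}$, the numbers $|q|$ and $|p|$ are integers, bounded by the total variation on $[0,n]$ of $j\mapsto j$ and of $j\mapsto j(n-j)$, respectively. That is, $|q|\leq n$ and $|p|\leq n^2/2$. Thus $\theta$ is critical, contrary to $t<\theta<t'$.
\end{proof}

\section{Algorithm for maximum weight fractional matching}
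Start with $t:=0$ and $x:=0\in Q_0$. In each iteration, find the flats that are tight at $x$ in $Q_t$, as explained in Section \ref{RunningTime}, and compute an optimal vertex $d$ of the linear program
\begin{equation}\label{local}
\max\{w\cdot d\mid d\in R(x,t)\}.
\end{equation}

\textbf{Case 1:} There is a critical number larger than $t$. Let $t'$ be the smallest one, set $x:=x+(t'-t)d$ and $t:=t'$, and repeat.

\textbf{Case 2:} There is none. Return $d$, together with the multipliers $y_F$ of the flats in a basic optimal dual solution of (\ref{local}).

\medskip
By Lemma \ref{step}, the condition $x\in Q_t$ is maintained. We check that (\ref{local}) always has an optimal vertex. Initially its feasible region is the simplex $\{d\geq 0\mid 2|d|\leq n\}$. In Case 1, the constraints of $R(x,t)$ that are tight at $d$ pass to the next linear program, by (\ref{slack}). They include a basis, and by themselves they bound the objective from above by $w\cdot d$. As $0$ is always feasible, the next program has an optimal vertex too.

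In Case 2, Lemma \ref{step} applies to every $t'>t$. So no slack function (\ref{slack}) has negative slope, which means that $d\in P$. Since $P\subseteq R(x,t)$, the vector $d$ is a fractional matching of maximum weight. The multipliers $y_F$ are feasible for (\ref{dual}) and have value $w\cdot d$, so they are optimal as well.

Observe that $y$ is supported on a chain. By Lemma \ref{linear}(ii), $d$ is half-integer, and so is $y$ when $w$ is integer. As every vertex of $P$ is the unique optimum for some $w$, we have also reproved that $P$ is half-integer \cite{VandeVate} and that (\ref{P}) is totally dual half-integral \cite{GP}.

\subsection*{Perfect fractional matchings}
Let $C:=2n\max_l|w_l|+1$ and run the algorithm with weights $w+C\one$. The $w$-weights of two points of $P$ differ by less than $C/2$, while the sizes of two half-integer points are equal or differ by at least $1/2$. Hence the output $d$ has maximum size, and it has maximum $w$-weight among the fractional matchings of that size. In particular, $d$ is perfect if any fractional matching is. In that case, subtracting $C/2$ from $y_E$ gives a dual solution for $w$ of value $(w+C\one)\cdot d-Cn/2=w\cdot d$, which is therefore optimal.

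\section{Running time of the algorithm}\label{RunningTime}
It remains to find the tight flats in polynomial time. We do this by first-fit. Keep an infinite sequence $T_1\supseteq T_2\supseteq\cdots$ of flats, all empty at the start.
\begin{itemize}
\item To \emph{insert an element} $e$, replace the first $T_i$ that does not contain $e$ by $\cl(T_i\cup\{e\})$. This raises one rank by one, and the sequence stays nested.
\item To \emph{insert a line} $l$, choose $e\in l$ lying in as many of the $T_i$ as possible, and choose $f\in l$ such that $\{e,f\}$ spans $l$ (with $f=e$ if $r(l)=1$). Insert $e$ and then $f$.
\end{itemize}
Given $z\in\Z_+^L$, a \emph{round} inserts every line $l$ exactly $z_l$ times, in any order. Perform $N:=n^2|z|+1$ rounds. Let $\mathcal{F}(z)$ consist of $E$ and all flats that occur in the sequence at the beginning of some round.

\begin{proposition}\label{firstfit}
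Let $h:\{0,\ldots,n\}\to\Z$ be concave with $h(0)=0$. If $a(F)\cdot z\leq h(r(F))$ holds for all $F\in\mathcal{F}(z)$, then it holds for all flats $F$.
\end{proposition}
\begin{proof}
Each round inserts $s:=2|z|$ elements. Let $\sigma_j(k)$ be the value of $\sum_i\min\{k,r(T_i)\}$ after $j$ rounds. We show that for $0\leq j\leq N$ and every flat $F$, of rank $k$ say,
\begin{equation}\label{sandwich}
j\,a(F)\cdot z\ \leq\ \sigma_j(k)\ \leq\ j\,h(k)+2sk(n-k).
\end{equation}
Since $2sk(n-k)\leq n^2|z|<N$, taking $j=N$ then gives $a(F)\cdot z<h(k)+1$, as required.

\emph{The lower bound.} Consider
\[
\Phi:=\sum_i\big(r(F)+r(T_i)-r(F\join T_i)\big).
\]
The $i$th term is at most $\min\{k,r(T_i)\}$, and $\Phi=0$ at the start. So it suffices to show that inserting a line $l$ raises $\Phi$ by at least $a(F)_l$. When an element is inserted into $T_i$, the sum $\Phi$ grows by one if that element lies in $F\join T_i$, and is unchanged otherwise. This settles the cases $a(F)_l=0$ and $a(F)_l=2$.

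Now let $a(F)_l=1$, take $c\in l\cap F$, and let $T$ be the flat into which $e$ is inserted. We may assume that $e\notin F\join T$. By the choice of $e$ we also have $c\notin T$, so $r(T\cup\{c,e\})=r(T)+2$. It follows that $\{c,e\}$ spans $l$. It also follows that $f\notin\cl(T\cup\{e\})$, because $\{e,f\}$ spans $c$. Hence $f$ is inserted at the same position as $e$ or earlier, into a flat $T'$ containing $e$. Then $f\in\cl(\{c,e\})\subseteq F\join T'$, and $\Phi$ grows.

\emph{The upper bound.} We have $s=a(E)\cdot z\leq h(n)$. This proves the bound for $k=n$, where $\sigma_j(n)=js$, and by concavity it shows that $h\geq 0$. The cases $k=0$ and $j=0$ are trivial. Assume that the bound holds for some $j<N$ and all ranks, and let $0<k<n$. After $j$ rounds, the number of indices $i$ with $r(T_i)=k$ is
\[
\mu=2\sigma_j(k)-\sigma_j(k-1)-\sigma_j(k+1).
\]

If $\mu>s$, then these $T_i$ are copies of one flat $T\in\mathcal{F}(z)$, and some copy is left unchanged by the next round. In that round, every element outside $T$ is inserted before this copy, into a flat of rank at least $k$, and so contributes nothing to $\sigma_{j+1}(k)-\sigma_j(k)$. Of the two elements inserted for a line $l$, at most $a(T)_l$ lie in $T$. Therefore $\sigma_{j+1}(k)-\sigma_j(k)\leq a(T)\cdot z\leq h(k)$.

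If $\mu\leq s$, then the bounds for $k-1$ and $k+1$ and the concavity of $h$ give
\begin{align*}
\sigma_{j+1}(k)\leq\sigma_j(k)+s&\leq\tfrac12\big(\sigma_j(k-1)+\sigma_j(k+1)\big)+\tfrac32 s\\
&\leq j\,h(k)+2s\big(k(n-k)-1\big)+\tfrac32 s.
\end{align*}
In both cases the bound for $j+1$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that the algorithm is correct. It makes one iteration per critical number, so at most $n^3/2+1$ in all.

Consider an iteration, with $t=p/q$ as in the definition of critical numbers. Since $R(x,t)$ has a vertex, some basis is tight at $x$ in $Q_t$, and its right-hand sides are multiples of $1/q$. By Lemmas \ref{chain} and \ref{linear}(ii), the vector $z:=2qx$ is integer. The constraint for $E$ gives $|z|\leq q\,g_t(n)=pn\leq n^3/2$.

Let $F$ be a nonempty tight flat. Let $h$ be the integer function $2q\,g_t$ with its value at $r(F)$ lowered by one. It is still concave, since the second differences of $2q\,g_t$ equal $-4q$. The flats $G$ with $a(G)\cdot z>h(r(G))$ are exactly the tight flats of rank $r(F)$, and by Lemma \ref{chain} the only such flat is $F$. So $F\in\mathcal{F}(z)$ by Proposition \ref{firstfit}. We therefore find all tight flats by computing $\mathcal{F}(z)$ and testing its members.

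This takes $N=O(n^5)$ rounds of $O(n^3)$ insertions, and produces $O(n^6)$ flats to be tested. The sequence $(T_i)$ is stored as at most $n$ distinct nonempty flats with multiplicities. To insert $l$, we take $e$ from a base of $l\cap T_i$ for the last $T_i$ that meets $l$, or from a base of $l$ if there is no such $T_i$, and we find $f$ in a base of $l$. So an insertion costs $O(n)$ oracle calls. Finally, (\ref{local}) is an explicit linear program with $m$ variables, at most $m+n$ constraints, and integer matrix entries of absolute value at most $2$. Hence each iteration takes polynomial time.
\end{proof}

\end{document}
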